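\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\ev{\mathrm{ev}}
\def\PD{\mathrm{PD}}

\title{The Arnol'd chord conjecture for cosphere bundles of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Arnol'd chord conjecture for $ST^*M$ when $M$ is a closed $4$-manifold whose fundamental group is virtually abelian or whose universal cover has a nonzero intersection form. In particular, it holds for every closed simply connected $4$-manifold.
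\end{abstract}
\maketitle

\section{Introduction}\label{s1}
The following problem goes back to Arnol'd \cite{Arn86}.
\begin{conjecture}[Arnol'd]
Let $\Lambda$ be a closed Legendrian submanifold of a closed contact manifold. For each contact form, some nonconstant Reeb trajectory begins and ends on $\Lambda$.
\end{conjecture}
Hutchings--Taubes \cite{HT13} settled the conjecture in dimension three. In higher dimensions, Mohnke \cite{Moh01} proved it for boundaries of subcritical Stein domains, Zhou \cite{Zho22} for boundaries of Liouville domains with vanishing symplectic cohomology, and Shelukhin \cite{She26} for Liouville fillable manifolds with a positive loop of contactomorphisms. For cosphere bundles $ST^*M$, Guo--Zhou \cite{GZ26} treated $M=T^3$, $S^3$ and $S^1\times S^2$, and Bro\'ci\'c--Cant \cite{BC26} treated every $M$ that receives a submersion from a product of spheres. The simply connected $4$-manifolds appearing in these works, such as $S^4$, $\C P^2$ and $S^2\times S^2$, all have $b_2\le 2$. For other bases there are results on special Legendrians, including conormals \cite{BCS25} and aspherical Legendrians over a simply connected base \cite{Zho22}. In this paper we prove the conjecture for all simply connected $4$-manifolds and all Legendrians.

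\begin{theorem}\label{thm:main}
Let $M$ be a closed $4$-manifold whose fundamental group is virtually abelian, e.g.\ trivial. For each contact form on $ST^*M$ there is a constant $C$ such that every closed Legendrian has a Reeb chord of length at most $C$.
\end{theorem}

This includes K3 surfaces and all other simply connected $4$-manifolds with $b_2\ge3$, whose based loop spaces have exponentially growing homology.

We use Mohnke's reduction to a question about Lagrangians. A Legendrian $\Lambda$ without short chords produces a Lagrangian $L\cong\Lambda\times S^1$ in a filling $(W,\lambda)$, for which
\[
A_{\min}(L,W):=\inf\Big\{\int u^*d\lambda\ \Big|\ u\in\pi_2(W,L),\ \int u^*d\lambda>0\Big\}\in[0,\infty]
\]
is large. In a cotangent bundle this quantity is infinite for the zero section, so we need an invariant that tells $\Lambda\times S^1$ apart from $M$. For a connected $4$-manifold $Q$, orient its universal cover $\widetilde Q$ and let
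\[
q_{\widetilde Q}\colon H_2(\widetilde Q;\Z)\times H_2(\widetilde Q;\Z)\to\Z
\]
be the intersection form. By the Hurewicz theorem, it is a form on $\pi_2(Q)$. It vanishes if $Q$ is aspherical or fibers over the circle.

\begin{theorem}\label{thm:area}
Let $M$ be a closed $4$-manifold with $q_{\widetilde M}\ne0$, and let $W\subset T^*M$ be a fiberwise star-shaped domain. There is a constant $C$ such that $A_{\min}(L,W)\le C$ for every closed connected Lagrangian $L\subset \operatorname{int}W$ with $q_{\widetilde L}=0$.
\end{theorem}

The zero section shows that neither hypothesis can be dropped. The proof uses a single class in two ways. Let $\beta$ be the Poincar\'e dual of a $2$-sphere in $M$ that has nonzero intersection with another sphere, and suppose that $A_{\min}(L,W)$ is large. Since $\beta$ is dual to a sphere, it lies in the image of the BV operator, and this forces $\beta$ to vanish on $\pi_2(L)$. Since $\beta$ has degree two, it also defines a local system on the loop space. Symplectic cohomology with these coefficients is zero, and this forces $\beta$ to be nonzero on $\pi_2(L)$.

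No assumption on the fundamental group is made in Theorem~\ref{thm:area}, so we also obtain the following.

\begin{theorem}\label{thm:chord}
The conclusion of Theorem~\ref{thm:main} holds for a closed $4$-manifold $M$ in each of the following cases:
\begin{enumerate}
\item\label{c1} $q_{\widetilde M}\neq0$;
\item\label{c2} $M$ is oriented and $\max\{b_2^+(M),b_2^-(M)\}>b_2(\pi_1M)$.
\end{enumerate}
\end{theorem}

Thus, for any finitely presented group $\Gamma$, the chord conjecture holds over every oriented $4$-manifold with fundamental group $\Gamma$ and $b_2>2b_2(\Gamma)$.

\begin{remark}
Vanishing of twisted loop homology was used by Ritter \cite{Rit09} and Albers--Frauenfelder--Oancea \cite{AFO17}. Zhou \cite[Theorem 1.5]{Zho22} applied it to bound $A_{\min}$ when $\pi_2(M)\to H_2(M)$ is nonzero and $\pi_2(L)\to\pi_2(M)$ is zero. Bro\'ci\'c--Cant \cite{BC26} noted that it gives chords of spin Legendrians when $w_2(M)$ is nonzero on $\pi_2(M)$. Proposition~\ref{prop:twist} is a version of these arguments. The new step is Proposition~\ref{prop:BV}, which deals with the Legendrians containing spheres that are essential in $M$. It is modeled on the Seidel--Solomon obstruction to aspherical Lagrangians \cite{SS12}, with a class of degree two in place of the unit.
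\end{remark}

\begin{remark}
We do not prove the conjecture for all cosphere bundles. Theorem~\ref{thm:area} is specific to dimension four. Even in that dimension, we say nothing when $q_{\widetilde M}=0$ and $\pi_1(M)$ is not virtually abelian, as happens for hyperbolic manifolds.
\end{remark}

\section{Symplectic cohomology}\label{s2}
This section recalls the Floer theory that we need. Only contractible orbits are used, and local systems are local systems of complex vector spaces, possibly of infinite rank. Manifolds are connected unless stated otherwise.

\subsection{Local coefficients and the BV operator}
Let $\cL_0X$ be the space of contractible free loops in $X$. We write $\ev\colon\cL_0X\to X$ for evaluation at the base point and $c\colon X\to\cL_0X$ for the inclusion of constant loops. These maps give a splitting
\[
\pi_1(\cL_0X)=\pi_2(X)\rtimes\pi_1(X).
\]
We call a local system $\cG$ on $\cL_0X$ \emph{basic} if $\pi_2(X)$ acts trivially on it, or equivalently if $\cG=\ev^*\cE$ for $\cE=c^*\cG$. In that case we also write $\cE$ for $\cG$.

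The holonomy of $\cE$ around a contractible loop is trivial. Parallel transport along loops therefore makes a basic local system equivariant for the rotation action $S^1\times\cL_0X\to\cL_0X$. This defines the BV operator
\[
\Delta\colon H_*(\cL_0X;\cE)\to H_{*+1}(\cL_0X;\cE).
\]
It is natural in $X$ and satisfies $\Delta\circ c_*=0$.

Let $(W,\lambda)$ be a Liouville domain and let $A>0$ not be the period of a closed Reeb orbit. Choose an admissible Hamiltonian $H_A$ of slope $A$ on the completion. For a local system $\cG$ on $\cL_0W$, the Floer complex is the sum of the fibers of $\cG$ over the contractible $1$-periodic orbits. Each Floer cylinder is counted with its sign and its parallel transport map. We denote the cohomology by $SH^*_{<A}(W;\cG)$ and set
\[
SH^*(W;\cG)=\varinjlim_A SH^*_{<A}(W;\cG).
\]
The constant orbits give a map $\iota\colon H^*(W;c^*\cG)\to SH^*_{<A}(W;\cG)$. When $\cG$ is basic, there is a BV operator $\Delta$ of degree $-1$ on $SH^*_{<A}(W;\cG)$. Both $\iota$ and $\Delta$ commute with continuation maps; see \cite{Abo15}. In particular, a relation $\iota(e)=0$ or $\iota(\beta)=\Delta x$ in $SH^*(W;\cG)$ already holds at some finite slope.

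\subsection{Viterbo isomorphism}
Let $Q$ be a closed $n$-manifold with orientation local system $o_Q$, and let
\[
\PD\colon H^*(Q;\cE)\to H_{n-*}(Q;\cE\otimes o_Q)
\]
be Poincar\'e duality. Let $\eta_Q$ be the rank one local system on $\cL_0Q$ on which $(b,g)\in\pi_2(Q)\rtimes\pi_1(Q)$ acts by $(-1)^{\langle w_2(Q),b\rangle+\langle w_1(Q),g\rangle}$. If $w_2(Q)$ vanishes on $\pi_2(Q)$, then $\eta_Q$ is the basic local system $o_Q$.

\begin{theorem}[\cite{Vit99,AS14,Abo15,Kra18}]\label{thm:Vit}
For a local system $\cG$ on $\cL_0Q\simeq\cL_0T^*Q$, there is an isomorphism
\[
SH^*(T^*Q;\cG)\cong H_{n-*}(\cL_0Q;\cG\otimes\eta_Q)
\]
that takes $\iota(\theta)$ to $c_*\PD(\theta)$. If $\cG$ and $\eta_Q$ are basic, it intertwines the BV operators up to sign.
\end{theorem}

We use the construction of \cite[Chapter 12]{Abo15}, which allows $Q$ to be non-orientable; see also \cite{BDHO24} for general coefficients. Every configuration counted in that construction determines a path of loops, and it is weighted by the parallel transport along that path. The rank of $\cG$ plays no role.

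\subsection{Truncated Viterbo transfer}
Let $f\colon L\to W$ be a closed Lagrangian in the interior of $W$. A local system $\cG$ on $\cL_0W$ pulls back to a local system $f^*\cG$ on $\cL_0L$.

\begin{proposition}[cf.\ {\cite[\S3]{Zho22}}]\label{prop:transfer}
If $A_{\min}(L,W)>2A$, there is a linear map
\[
\Phi\colon SH^*_{<A}(W;\cG)\to SH^*(T^*L;f^*\cG)
\]
with $\Phi\circ\iota=\iota\circ f^*$. If $\cG$ is basic, then $\Phi\circ\Delta=\Delta\circ\Phi$.
\end{proposition}
\begin{proof}
For constant coefficients, this is the transfer of \cite[Proposition 3.1]{Zho22}. Its compatibility with the circle action is treated in \cite[\S3]{Zho22}; see also \cite[Proposition 2.6]{GZ26}. We recall enough of the construction to insert $\cG$.

On a Weinstein neighborhood $U$ of $L$ we have $\lambda=\lambda_{\mathrm{can}}+\sigma$ with $\sigma$ closed. Take a Hamiltonian $H\geq H_A$ that vanishes near $L$, rises linearly to the value $A$ across a collar of $\partial U$, is constant on $W\setminus U$, and has slope $A$ outside $W$. Round the corners and perturb as usual. Call an orbit of $H$ \emph{inner} if it lies at or below the lower corner in $U$ and $\sigma$ integrates to zero over it.

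The continuation map from $H_A$ to $H$ takes values in the subcomplex of orbits of action greater than $-A$. The bound on $A_{\min}$ implies that $\sigma$ integrates to zero over every orbit in $U$ that is contractible in $W$ and has action in $(-A,0]$. The integrated maximum principle and the asymptotic behavior lemma therefore apply to these orbits as in the exact case. As shown in the proof of \cite[Proposition 3.1]{Zho22}, this has two consequences:
\begin{enumerate}
\item[(a)] no Floer cylinder contributes to the differential from another generator of this subcomplex to an inner orbit;
\item[(b)] every Floer cylinder between inner orbits stays in $U$.
\end{enumerate}
The inner orbits thus span a quotient complex, which is a summand of a Floer complex of $T^*L$. The transfer is the continuation map followed by the projection to this quotient. Since $H$ is autonomous away from the orbits, the same estimates hold for the $S^1$-families of cylinders that define $\Delta$.

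Statements (a) and (b) concern the moduli spaces and do not involve coefficients. Now weight each cylinder by its parallel transport in $\cG$. The chain map and chain homotopy identities come from boundaries of one-dimensional moduli spaces, and the weight is constant on each component of such a space. Hence the identities continue to hold. For basic $\cG$ this includes the identities involving $\Delta$. On constant orbits we obtain the Morse-theoretic restriction map $f^*$ with local coefficients.

Finally, project onto the summand of orbits that are contractible in $L$. This projection commutes with $\Delta$ and fixes the image of $\iota$.
\end{proof}

\section{Loop homology}\label{s3}
We need three topological statements. The first two say that a constant loop class of degree two lies in the image of $\Delta$ exactly when it comes from spheres.

Let $M$ be a closed $4$-manifold with fundamental group $\Gamma$. We regard the group ring as a local system on $M$. Having oriented $\widetilde M$, we get
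\[
H^2(M;\Z[\Gamma])\cong H_2(M;\Z[\Gamma]\otimes o_M)\cong H_2(\widetilde M;\Z)=\pi_2(M).
\]
Let $\beta_a\in H^2(M;\Z[\Gamma])$ be the class corresponding to $a\in\pi_2(M)$. Evaluating it on spheres gives a $\Gamma$-equivariant homomorphism
\begin{equation}\label{eq:beta}
\beta_a\colon\pi_2(M)\to\Z[\Gamma],\qquad \beta_a(b)=\sum_{g\in\Gamma}\pm\, q_{\widetilde M}(ga,b)\,g.
\end{equation}

\begin{lemma}\label{lem:sphere}
The class $c_*\PD(\beta_a)\in H_2(\cL_0M;\C[\Gamma]\otimes o_M)$ lies in the image of $\Delta$.
\end{lemma}
\begin{proof}
The free loop space $\cL\widetilde M$ is an $S^1$-equivariant $\Gamma$-cover of $\cL_0M$. It identifies the group in the statement with $H_2(\cL\widetilde M;\C)$ and the class with $c_*a$. By naturality under $a\colon S^2\to\widetilde M$, it suffices to show that $\Delta\colon H_1(\cL S^2;\C)\to H_2(\cL S^2;\C)$ is onto.

The Sullivan model of $\cL S^2$ has generators $x,y,\bar x,\bar y$ of degrees $2,3,1,2$, with $dy=x^2$ and $d\bar y=-2x\bar x$. So $H^1$ is spanned by $\bar x$ and $H^2$ is spanned by $x$. The dual of $\Delta$ takes $x$ to $\bar x$, so $\Delta$ is an isomorphism in this degree.
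\end{proof}

\begin{lemma}\label{lem:converse}
Let $L$ be a closed $4$-manifold with $q_{\widetilde L}=0$.
\begin{enumerate}
\item The class $w_2(L)$ vanishes on $\pi_2(L)$, so that $\eta_L=o_L$.
\item Let $\cE$ be a local system on $L$ and let $\theta\in H^2(L;\cE)$. If $c_*\PD(\theta)\in H_2(\cL_0L;\cE\otimes o_L)$ lies in the image of $\Delta$, then $\theta$ vanishes on $\pi_2(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from Wu's formula $\langle w_2,b\rangle\equiv q_{\widetilde L}(b,b) \pmod 2$.

For the second, let $\kappa\colon L\to B=K(\pi_1L,1)$ be the classifying map. The local system $\cE\otimes o_L$ is pulled back from $B$. Since $B$ is aspherical, $c\colon B\to\cL_0B$ is a weak equivalence. Hence $c_*$ is an isomorphism and $\Delta=0$ on $H_*(\cL_0B;\cE\otimes o_L)$. By naturality, $\kappa_*\PD(\theta)=0$.

Let $E$ be the fiber of $\cE$ and let $p\colon\widetilde L\to L$ be the universal cover. The Cartan--Leray spectral sequence gives an exact sequence
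\[
H_2(\widetilde L;\Z)\otimes E\xrightarrow{\ p_*\ }H_2(L;\cE\otimes o_L)\xrightarrow{\ \kappa_*\ }H_2(B;\cE\otimes o_L).
\]
Therefore $\PD(\theta)=p_*\big(\sum_i b_i\otimes e_i\big)$ for a finite sum. It follows that $p^*\theta$ is Poincar\'e dual to the locally finite sum of all deck translates of $\sum_i b_i\otimes e_i$. For $b\in\pi_2(L)$ we obtain
\[
\langle p^*\theta,b\rangle=\sum_i\sum_{g\in\pi_1L}\pm\,q_{\widetilde L}(gb_i,b)\,ge_i=0.\qedhere
\]
\end{proof}

The third statement is a form of the vanishing theorem of \cite{AFO17}.

\begin{lemma}\label{lem:vanish}
Let $\K$ be a field extension of $\C$, and let $\cG$ be a local system on $\cL_0M$ with fiber $\K$. Suppose that $\pi_2(M)$ acts by multiplication by a nontrivial character $\chi\colon\pi_2(M)\to\K^*$. Then $H_*(\cL_0M;\cG)=0$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the fiber of $\ev\colon\cL_0M\to M$. By the Serre spectral sequence, it suffices to show that $H_*(\Omega;\cG)=0$.

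The space $\Omega$ is a connected H-space with fundamental group $\pi_2(M)$, so the deck transformations of $\widetilde\Omega$ are homotopic to the identity. Hence $b\in\pi_2(M)$ acts on $H_j(\widetilde\Omega;\K)$, with the twisted action, by the scalar $\chi(b)$. An element of an abelian group acts as the identity on the homology of that group with any coefficients. Choosing $b$ with $\chi(b)\neq1$, we find $H_i(\pi_2(M);H_j(\widetilde\Omega;\K))=0$ for all $i$ and $j$. The Cartan--Leray spectral sequence now gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s4}
\subsection{The area bound}
Fix a closed $4$-manifold $M$ with fundamental group $\Gamma$ and a fiberwise star-shaped domain $W\subset T^*M$. The completion of $W$ is $T^*M$. Throughout this subsection, $L\subset\operatorname{int}W$ is a closed connected Lagrangian with $q_{\widetilde L}=0$, and $f\colon L\to W\simeq M$ is the inclusion. The constants below do not depend on $L$.

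\begin{proposition}\label{prop:twist}
Let $\cG$ be a local system on $\cL_0M$ with $SH^*(W;\cG)=0$ and $H^0(M;c^*\cG)\ne0$. There is $A>0$ such that $f^*\cG$ is not basic whenever $A_{\min}(L,W)>2A$.
\end{proposition}
\begin{proof}
Take a nonzero class $e\in H^0(M;c^*\cG)$, and choose $A$ such that $\iota(e)=0$ in $SH^0_{<A}(W;\cG)$. Suppose that $A_{\min}(L,W)>2A$. Then $\iota(f^*e)=0$ by Proposition~\ref{prop:transfer}. By Theorem~\ref{thm:Vit} and Lemma~\ref{lem:converse}(1),
\[
c_*\PD(f^*e)=0\quad\text{in } H_4(\cL_0L;f^*\cG\otimes o_L).
\]
If $f^*\cG$ were basic, $\ev_*$ would be a left inverse of $c_*$, and so $f^*e=0$. This is impossible, because a nonzero parallel section vanishes nowhere.
\end{proof}

\begin{proposition}\label{prop:BV}
Suppose that $w_2(M)$ vanishes on $\pi_2(M)$, and let $a\in\pi_2(M)$. There is $A>0$ such that the composition
\[
\pi_2(L)\xrightarrow{\ f_*\ }\pi_2(M)\xrightarrow{\ \beta_a\ }\Z[\Gamma]
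\]
is zero whenever $A_{\min}(L,W)>2A$.
\end{proposition}
\begin{proof}
We use the basic local system $\cE=\C[\Gamma]$. By assumption $\eta_M=o_M$. So Lemma~\ref{lem:sphere} and Theorem~\ref{thm:Vit} show that $\iota(\beta_a)$ lies in the image of $\Delta$ on $SH^*(W;\cE)$. Choose $A$ and $x\in SH^3_{<A}(W;\cE)$ such that
\[
\iota(\beta_a)=\Delta x\quad\text{in }SH^2_{<A}(W;\cE).
\]
If $A_{\min}(L,W)>2A$, Proposition~\ref{prop:transfer} gives $\iota(f^*\beta_a)=\Delta\Phi(x)$ in $SH^2(T^*L;f^*\cE)$. Since $\eta_L=o_L$, Theorem~\ref{thm:Vit} shows that $c_*\PD(f^*\beta_a)$ lies in the image of $\Delta$ on $H_*(\cL_0L;f^*\cE\otimes o_L)$. By Lemma~\ref{lem:converse}(2), the class $f^*\beta_a$ vanishes on $\pi_2(L)$. The claim follows because $\Z[\Gamma]\to\C[\Gamma]$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Suppose first that $w_2(M)$ is nonzero on $\pi_2(M)$. Lemma~\ref{lem:vanish} applies to $\eta_M$, so $SH^*(W;\C)=0$ by Theorem~\ref{thm:Vit}. The constant local system is basic on $\cL_0L$, so Proposition~\ref{prop:twist} gives $A_{\min}(L,W)\le 2A$.

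Now suppose that $w_2(M)$ vanishes on $\pi_2(M)$. Since $q_{\widetilde M}\ne0$, we can choose $a\in\pi_2(M)$ for which the homomorphism \eqref{eq:beta} is nonzero. Let $\K=\C(s_g\mid g\in\Gamma)$ be the field of rational functions in independent variables indexed by $\Gamma$. The group $\Gamma$ acts on $\K$ by $h\cdot s_g=s_{hg}$. Define a character $\chi\colon\pi_2(M)\to\K^*$ by
\[
\chi(b)=\prod_{g\in\Gamma}s_g^{\,n_g},\qquad\text{where }\beta_a(b)=\sum_{g\in\Gamma}n_g\,g.
\]
It has the same kernel as $\beta_a$, and $\chi(hb)=h\cdot\chi(b)$ for all $h\in\Gamma$. Hence the formula
\[
(b,h)\cdot z=\chi(b)\,(h\cdot z),\qquad z\in\K,
\]
defines a complex representation of $\pi_2(M)\rtimes\Gamma$. Let $\cG$ be the corresponding local system on $\cL_0M$.

The group $\pi_2(M)$ acts on $\cG\otimes\eta_M$ through the nontrivial character $\chi$. Thus $SH^*(W;\cG)=0$ by Lemma~\ref{lem:vanish} and Theorem~\ref{thm:Vit}. The element $1\in\K$ is fixed by $\Gamma$, so $H^0(M;c^*\cG)\neq0$.

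Let $A$ be the larger of the constants that Propositions~\ref{prop:twist} and~\ref{prop:BV} assign to $\cG$ and $a$. Suppose that $A_{\min}(L,W)>2A$. By Proposition~\ref{prop:BV}, the character $\chi\circ f_*$ is trivial on $\pi_2(L)$, which means that $f^*\cG$ is basic. This contradicts Proposition~\ref{prop:twist}. The theorem therefore holds with $C=2A$.
\end{proof}

\begin{remark}
If $M$ is simply connected, Proposition~\ref{prop:BV} uses constant coefficients, and $\cG$ has rank one over $\C(s)$. Local systems of higher rank serve only to handle general fundamental groups.
\end{remark}

\subsection{From Lagrangians to chords}
\begin{proof}[Proof of Theorem~\ref{thm:chord}]
Consider case \eqref{c1}. Let $\alpha$ be a contact form on $ST^*M$. Changing its sign only reverses the Reeb flow, so we may assume that $(ST^*M,\alpha)=(\partial W,\lambda|_{\partial W})$ for a fiberwise star-shaped domain $W$. Let $\phi_t$ be the Reeb flow, and let $C$ be the constant of Theorem~\ref{thm:area}.

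It suffices to treat a connected Legendrian $\Lambda$. Suppose that $\Lambda$ has no chord of length at most $T$. Following Mohnke \cite{Moh01}, consider
\[
\Psi\colon\Lambda\times[0,T]\times(0,1]\to W,\qquad \Psi(x,t,r)=r\cdot\phi_t(x).
\]
The absence of chords makes $\Psi$ an embedding, and $\Psi^*\lambda=r\,dt$. Given $0<S<T$, choose a simple closed curve $\gamma\subset(0,T)\times(0,1)$ that encloses area $S$. Then $L=\Psi(\Lambda\times\gamma)$ is Lagrangian, and the periods of $\lambda|_L$ lie in $S\Z$. Hence $A_{\min}(L,W)\ge S$.

We have $\widetilde L=\widetilde\Lambda\times\R$. Any two compact cycles in $\widetilde L$ can be separated by a translation, so $q_{\widetilde L}=0$. Theorem~\ref{thm:area} gives $S\le C$, and therefore $T\le C$. Thus every closed Legendrian has a chord of length at most $C+1$.

We reduce case \eqref{c2} to case \eqref{c1}. By Hopf's theorem, the classes of spheres span a subspace of codimension $b_2(\pi_1M)$ in $H_2(M;\mathbb Q)$. By assumption, this subspace meets a positive or negative definite subspace nontrivially. So some $a\in\pi_2(M)$ has nonzero self-intersection in $M$. That number equals $\sum_{g\in\pi_1M}q_{\widetilde M}(ga,a)$, and hence $q_{\widetilde M}\ne0$.
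\end{proof}

\subsection{Virtually abelian fundamental groups}
It remains to identify the manifolds in Theorem~\ref{thm:main} for which $q_{\widetilde M}$ vanishes. The following is standard; compare \cite{Hil02}.

\begin{lemma}\label{lem:class}
Let $M$ be a closed $4$-manifold with virtually abelian fundamental group and $q_{\widetilde M}=0$. Then a finite cover of $M$ is homotopy equivalent to $S^4$, $S^1\times S^3$, $T^2\times S^2$ or $T^4$.
\end{lemma}
\begin{proof}
After passing to a finite cover, $M$ is oriented and $\Gamma=\pi_1(M)=\Z^k$. Put $R=\Z[\Gamma]$. Then $H^j(\Gamma;R)$ equals $\Z$ for $j=k$ and vanishes otherwise. Poincar\'e duality gives $H^j(M;R)\cong H_{4-j}(\widetilde M;\Z)$, so that $H^3(M;R)=0$. The universal coefficient spectral sequence yields an exact sequence
\[
0\to H^2(\Gamma;R)\to H_2(\widetilde M;\Z)\to\operatorname{Hom}_R(\pi_2M,R)\to H^3(\Gamma;R)\to0.
\]
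The middle map is $a\mapsto\beta_a$, which is zero by \eqref{eq:beta}. Hence $H_2(\widetilde M;\Z)\cong H^2(\Gamma;R)$ and $\operatorname{Hom}_R(\pi_2M,R)\cong H^3(\Gamma;R)$. This excludes $k=3$. We also have $H_3(\widetilde M;\Z)\cong H^1(\Gamma;R)$ and $H_4(\widetilde M;\Z)\cong H^0(\Gamma;R)$.

If $k\ge4$, then $\widetilde M$ is contractible, so $k=4$ and $M\simeq T^4$. If $k\le2$, then $\widetilde M\simeq S^{4-k}$, and $M$ is homotopy equivalent to the total space of a spherical fibration over $T^k$. This fibration becomes orientable on a cover of degree at most two. For $k\le1$ it is then trivial. For $k=2$ it is classified by an element of $H^2(T^2;\Z/2)$, which vanishes on a further double cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q_{\widetilde M}\neq0$, apply Theorem~\ref{thm:chord}\eqref{c1}. Otherwise, let $N\to M$ be a finite cover as in Lemma~\ref{lem:class}. A closed Legendrian in $ST^*M$ has a closed preimage in $ST^*N$. A chord of the preimage, for the lifted contact form, projects to a chord of the same length. So it suffices to treat $N$.

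For this we use two results of Bro\'ci\'c--Cant, both with $\Z/2$ coefficients. First, suppose that $W$ is a Liouville domain of dimension $2n$ and that the smallest $\Delta$-invariant ideal of $SH^*(W;\Z/2)$ containing the image of $H^n(W;\Z/2)$ is the whole ring. Then every closed Legendrian in $\partial W$ has a chord of length at most a constant depending only on $W$ \cite[Theorem 3]{BC26}. Second, for a product of spheres $P$, the smallest $\Delta$-invariant ideal of the loop homology algebra $H_*(\cL P;\Z/2)$ containing the point class also contains the unit \cite[Theorem 4]{BC26}. Here loops of all homotopy classes are included.

A homotopy equivalence $P\to N$ preserves the point class, the operator $\Delta$ and the loop product \cite{CKS08}. So the second statement holds for $N$ as well. The Viterbo isomorphism with $\Z/2$ coefficients is an isomorphism of BV algebras \cite{Abo15}, and it takes the point class to the image of the generator of $H^4(T^*N;\Z/2)$. The first statement therefore applies to every fiberwise star-shaped domain in $T^*N$.
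\end{proof}

\end{document}
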